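\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Small ball probabilities of Gaussian random fields\\ in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when, and how accurately, the small ball probabilities of a Gaussian field in $W^{m,p}(\D)$, $1\le p<+\infty$, are given by a spectral formula. To each radius we attach a regularized Fredholm determinant of a weighted covariance operator, and the integral $\Q$ of the fourth power of a posterior correlation kernel. For $p\neq2$, the log-determinant exceeds the small ball exponent by an amount comparable to $\Q$, up to a logarithmic term. This holds for every covariance and every open set, with constants depending only on $p$. It yields a necessary and sufficient condition for the spectral formula to give the exact logarithmic asymptotics. For stationary fields on the torus with regularly varying eigenvalues, the condition says that the $n$ leading frequencies have additive energy $o(n^3)$. We also obtain sharp rates in the uniform norm for several Gaussian Fourier series.
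\end{abstract}

\section{Introduction}
Sobolev norms measure the energy of solutions of partial differential equations. When an unknown solution is modelled by a centered Gaussian field $U$ on an open set $\D\subset\R^d$, one first asks whether $U$ lies in $W^{m,p}(\D)$. Henderson \cite{H} answered this for $1<p<+\infty$, in terms of the cross derivatives of the covariance on the diagonal. The next question concerns the \emph{small ball exponent}
\begin{align}
\Phi(\eps):=-\log\P\big(\|U\|_{W^{m,p}(\D)}\le\eps\big).
\end{align}
This function governs posterior contraction rates for the prior $U$ \cite{VZ}, and the metric entropy of the unit ball of its reproducing kernel Hilbert space \cite{KL,LL}. In the conclusion of \cite{H}, it is asked whether the small ball problem in Sobolev spaces can be handled through spectral properties of the covariance operator alone. This is the question studied here.

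For $p=2$, the law of the norm is a function of the eigenvalues, and the problem was solved by Sytaya \cite{Sy}. For other norms, the link with metric entropy \cite{KL,LL} gives orders of magnitude but loses constant factors. We refer to \cite{LS} for a survey and to \cite{Mo} for recent work on general norms. For Brownian motion in $L^p$, the leading constant is expressed through the ground state energy of an anharmonic oscillator \cite{LS}. For one-parameter fractional processes, its existence follows from subadditivity \cite{LSi}, which does not identify it. Multiparameter fields are harder: in the uniform norm, the order of $\Phi$ for the Brownian sheet in dimension $d\ge3$ was only found recently \cite{BNU}. We know of no earlier criterion deciding, for $p\ne2$ and a general covariance, whether a spectral formula captures the leading term of $\Phi$.

We look for such a criterion under the following requirements.
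\begin{itemize}[wide]
\item The covariance is arbitrary. The main result assumes no continuity, stationarity, self-similarity or regular variation.
\item The open set is arbitrary, $p=1$ is allowed, and no relation is imposed between $m$, $p$ and $d$.
\item The error of the spectral formula is estimated from both sides, at each radius, with constants that depend on $p$ only.
\end{itemize}
The answer uses Gaussian process regression. Suppose that $U$ and its derivatives are observed in white noise of precision $w$. For each small enough $\eps$, there is a unique $w$ which is proportional to the power $p-2$ of the posterior standard deviation, and for which the posterior error has $p$-th moment $\eps^p$. Let $(\mu_j)$ be the eigenvalues of the covariance operator weighted by $w$, and set
\begin{align}
\Psi(\eps):=\frac12\sum_j\Big(\log(1+\mu_j)-\frac{\mu_j}{1+\mu_j}\Big).
\end{align}
Let $\Q(\eps)$ be the integral of the fourth power of the posterior correlation kernel, normalized as in \eqref{eq:def}. We prove that for $p\ne2$,
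\begin{align}\label{eq:intro}
c_p\,\Q(\eps)-2-\log\big(2+\Psi(\eps)\big)\ \le\ \Psi(\eps)-\Phi(\eps)\ \le\ C_p\,\Q(\eps).
\end{align}
Hence $\Phi\sim\Psi$ if and only if $\Q=o(\Psi)$. For stationary fields, $\Q$ counts additive quadruples of frequencies, and the criterion does not depend on $p$. It fails for periodic Mat\'ern fields. It holds for Fourier series over the primes, over the squares or over a parabola, even when they have the same eigenvalues as a Mat\'ern field.

Several ingredients are borrowed. The quantity $\Psi$ is the value of the Gibbs variational principle restricted to Gaussian trial measures, a classical device in statistical mechanics \cite{Fe} and in Bayesian computation \cite{OA}. The upper bound in \eqref{eq:intro} combines the transport argument of Cordero-Erausquin \cite{CE} with a Stein-type integration by parts, in the spirit of \cite{LNP}. Integrals of powers of a correlation kernel are familiar from the normal approximation of Gaussian functionals \cite{NP}. Our contribution is that one such integral gives the exact size of the error.

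Section \ref{sec:prelim} introduces the notions and lemmas that we need. Section \ref{sec:general} treats general fields and Section \ref{sec:stat} treats stationary ones. Section \ref{sec:ccl} lists what remains open. The lemmas are proved in Section \ref{sec:app}.

\paragraph{Notations} The letter $\zeta$ denotes a standard Gaussian variable and $\kappa_p:=(\E|\zeta|^p)^{1/p}$. We set
\begin{align}
\phi(z):=\frac{|z|^p}{p\,\kappa_p^p},\qquad\text{so that}\qquad \E\phi(\zeta)=\frac1p,\qquad \E[\zeta\phi'(\zeta)]=1,
\end{align}
with the convention $\phi'(0)=0$. We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix or tensor. The operator norm is $\|\cdot\|$, and $\preceq$ is the Loewner order. The tensor of derivatives of order $j$ of $f$ is $D^jf$. The relation $f\asymp h$ means that $f/h$ stays between two positive constants, and $f\sim h$ means that $f/h\to1$. The constants $c,C$ may change from line to line.

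\section{Preliminary notions and results}\label{sec:prelim}
\subsection{Gaussian fields with Sobolev sample paths}
Let $U$ be a centered Gaussian random element of $W^{m,p}(\D)$ which is not almost surely zero. For $p>1$, the measurable processes defining such elements are described in \cite{H}, Proposition 3.1. Endow $S:=\D\times\{\alpha:|\alpha|\le m\}$ with the product $dx$ of the Lebesgue and counting measures, and put $X(z,\alpha):=\partial^\alpha U(z)$. Then $X$ is a centered Gaussian element of $L^p(S)$ and $\|X\|_p=\|U\|_{W^{m,p}}$.

Expanding $X$ in a Gaussian series (\cite{Bo}, Chapter 3), we may write
\begin{align}\label{eq:rep}
X(x)=\langle a(x),g\rangle,\qquad \eps_0^p:=\E\|X\|_p^p=\kappa_p^p\int_S|a(x)|^pdx<+\infty .
\end{align}
Here $a:S\to\ell^2$ is measurable and $g$ is a sequence of independent standard Gaussian variables. The kernel $K(x,y)=\langle a(x),a(y)\rangle$ collects the weak cross derivatives of the covariance of $U$. We remove from $S$ the set where $a=0$.

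Only \eqref{eq:rep} is used below. Our results thus apply to every norm which is the $L^p$ norm of a linear image of $U$, such as the Bessel potential and Sobolev--Slobodeckij norms.

\subsection{Weighted covariance operators}
A \emph{weight} is a measurable function $w\ge0$ on $S$ with $0<\int w|a|^2dx<+\infty$. The operator $T_w:=\int w\,a\otimes a\,dx$ is trace class on $\ell^2$. Its nonzero eigenvalues $(\mu_j)$ are those of the integral operator with kernel $K$ on $L^2(w\,dx)$. Set
\begin{align*}
B:=(I+T_w)^{-1/2},\qquad \sigma_w(x):=|Ba(x)|,\qquad e(x):=\frac{Ba(x)}{\sigma_w(x)},\qquad \rho(x,y):=\langle e(x),e(y)\rangle .
\end{align*}
The functions $\sigma_w$ and $\rho$ are the posterior standard deviation and correlation of $X$, given an observation of $X$ in white noise of precision $w$. Consider the finite measure $d\nu:=w\sigma_w^2\,dx$. It satisfies
\begin{align}\label{eq:A}
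A:=\int e\otimes e\,d\nu=BT_wB=I-B^2,\qquad \|A\|<1 .
\end{align}
We define
\begin{align}\label{eq:def}
\begin{split}
N[w]&:=\nu(S)=\Tr A,\\
\Psi[w]&:=\tfrac12\big(-\log\det(I-A)-\Tr A\big)=\frac12\sum_j\Big(\log(1+\mu_j)-\frac{\mu_j}{1+\mu_j}\Big),\\
\Q[w]&:=\iint\rho(x,y)^4\,d\nu(x)\,d\nu(y).
\end{split}
\end{align}
Since $|\rho|\le1$ and $\iint\rho^2d\nu d\nu=\Tr A^2$, we have $\Q[w]\le\Tr A^2\le N[w]$.

\begin{lemma}[Balanced weight]\label{lem:w}
Let $0<\eps<\eps_0$. Up to null sets, there is a unique weight $w=w_\eps$ such that
\begin{align}\label{eq:bal}
w=s\,\sigma_w^{p-2}\ \text{ for some constant } s>0,\qquad \kappa_p^p\int_S\sigma_w^p\,dx=\eps^p .
\end{align}
Denote by $N(\eps),\Psi(\eps),\Q(\eps)$ the corresponding quantities \eqref{eq:def}. If $L>1$ and $L\eps<\eps_0$, then
\begin{align}\label{eq:slope}
\Psi(\eps)-\Psi(L\eps)\le(L^p-1)N(\eps)/p .
\end{align}
\end{lemma}

\subsection{Tools from Gaussian analysis}\label{sub:tools}
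Let $G$ be a standard Gaussian vector in $\R^r$, with density $\gamma$. We use the following known facts; see \cite{Bo,LS,Pi} for the first three.
\begin{enumerate}[label=(\roman*),wide]
\item Let $(Z,Z')$ be a pair of jointly Gaussian standard variables with correlation $\rho$, and let $(H_l)$ be the monic Hermite polynomials. For $f,h$ square integrable with respect to the law of $\zeta$,
\begin{align}\label{eq:mehler}
\E[f(Z)h(Z')]=\sum_{l\ge0}\frac{\rho^l}{l!}\,\E[fH_l(\zeta)]\,\E[hH_l(\zeta)].
\end{align}
\item If $f$ is Lipschitz and $\E f(G)=0$, then $\E f^2\le\E|\nabla f|^2$ (Poincar\'e) and $\E|f|^p\le C(p)\E|\nabla f|^p$ (Maurey--Pisier). If $f$ is $1$-Lipschitz, then also $\P(f\le-u)\le e^{-u^2/2}$ for $u\ge0$.
\item Gaussian measures are log-concave. A centered Gaussian measure on a separable Banach space charges every ball centered at $0$. Adding an independent centered Gaussian vector cannot increase the mass of such a ball (Anderson). For centered jointly Gaussian variables, $\P(\forall i,\ |Z_i|\le t_i)\ge\prod_i\P(|Z_i|\le t_i)$ (\v Sid\'ak).
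\item Let $\pi$ be a probability density proportional to $e^{-W}$, where $W:\R^r\to\R$ is such that $W-c|\cdot|^2$ is convex for some $c>0$. The Brenier map $T$ from $\gamma$ to $\pi$ is the gradient of a convex function and is Lipschitz \cite{Ca}. It satisfies $\gamma=(\pi\circ T)\det DT$ almost everywhere \cite{Mc}.
\end{enumerate}
We also need three elementary lemmas.

\begin{lemma}\label{lem:taylor}
Let $e\in\R^r$ be a unit vector and $Z:=\langle e,G\rangle$.
\begin{enumerate}[label=(\roman*),wide]
\item If $f$ is locally Lipschitz and $f,\nabla f$ have polynomial growth, then
$$\E[Z^2f^2]\le2\E f^2+4\E(\partial_ef)^2 .$$
\item Let $f$ be smooth, with bounded derivatives of all positive orders. If $\E f=0$ and $|\nabla f|\le1/2$, then
$$\E\big[\phi(Z+f)-\phi(Z)-\phi'(Z)f\big]\le C(p)\sum_{j=1}^{\lceil p\rceil}\E|D^jf|^2 .$$
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:beta}
Let $p\neq2$. There are a constant $c_0=c_0(p)\in(0,1]$ and a smooth odd function $\beta$, with $\E\beta'(\zeta)=0$ and $|\beta^{(j)}|\le1$ for all $j\ge1$, such that every standard Gaussian pair with correlation $\rho$ satisfies
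$$\rho\,\E[\phi'(Z)\beta(Z')]\ge c_0\rho^4 .$$
\end{lemma}

\begin{lemma}\label{lem:ent}
Let $Y$ be a nondegenerate centered Gaussian vector in $\R^r$, and let $R$ be the $p$-th power of a nonzero seminorm. Suppose that some probability measure $\pi$ has relative entropy at most $H$ with respect to the law of $Y$, and that $\int R\,d\pi\le u$. Then
$$-\log\P(R(Y)\le u)\le H+2+\log(2+H).$$
\end{lemma}

\section{Small balls for Gaussian fields: the general case}\label{sec:general}
Here is our main result.

\begin{proposition}[Spectral formula for small balls in Sobolev spaces]\label{prop:main}
Let $1\le p<+\infty$. There are constants $c_p,C_p$, depending only on $p$, positive if $p\neq2$ and zero if $p=2$, with the following property. Let $\D\subset\R^d$ be open, let $m\in\mathbb N_0$, and let $U$ be a nonzero centered Gaussian element of $W^{m,p}(\D)$.
\begin{enumerate}[label=(\roman*),wide]
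\item (Size of the error) For all $0<\eps<\eps_0$,
$$c_p\Q(\eps)-2-\log(2+\Psi(\eps))\le\Psi(\eps)-\Phi(\eps)\le C_p\Q(\eps).$$
\item (Exact asymptotics) Let $p\ne2$. As $\eps\to0$, we have $\Phi(\eps)\sim\Psi(\eps)$ if and only if $\Q(\eps)=o(\Psi(\eps))$.
\item (Order of magnitude) For all $0<\eps<\eps_0$, we have $\Psi(\eps)\le\Phi(\eps/\kappa_p)$ if $p\ge2$, and $\Psi(\eps)\le(1+25C_p)\Phi(\eps/2)$ if $p<2$.
\end{enumerate}
\end{proposition}

Points (i) and (iii) show that $\Psi$ always gives the order of $\Phi$, up to a dilation of the radius. Point (i) also reaches beyond the leading term. For instance, if $\Q=O(\log\Psi)$, it determines the probability itself up to a power of $\Psi$. We will derive it from a statement which holds for every weight.

\begin{proposition}[Arbitrary weights]\label{prop:w}
Let $w$ be a weight, let $1\le p<+\infty$, and set
$$\Phi_p[w]:=-\log\P\Big(\int_S|X/\sigma_w|^p\,d\nu\le\kappa_p^pN[w]\Big).$$
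With constants as in Proposition \ref{prop:main},
\begin{align}\label{eq:w}
c_p\Q[w]-2-\log(2+\Psi[w])\le\Psi[w]-\Phi_p[w]\le C_p\Q[w].
\end{align}
For $p>2$, one can take $C_p=2^p$.
\end{proposition}

\begin{remark}[The case $p=+\infty$]
The exponent in Proposition \ref{prop:w} is free, because $X/\sigma_w$ has bounded variance and $\nu$ is finite. Hence, for every weight and every $p\ge2$,
\begin{align}\label{eq:sup}
-\log\P\big(|X|\le\kappa_p\sigma_w\text{ a.e.}\big)\ge\Psi[w]-C_p\Q[w].
\end{align}
As $\kappa_p\asymp\sqrt p$, a small ratio $\Q/\Psi$ gains a factor of order $\sqrt{\log(\Psi/\Q)}$ in the radius of uniform balls.
\end{remark}

The next result shows that the spectral formula misses the constant for a large classical family of fields. Let $\mathcal N(\delta)$ be the least number of measurable sets covering $S$, each of diameter at most $\delta$ for the canonical distance $|a(x)-a(y)|$.

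\begin{proposition}[Fields of small metric entropy]\label{prop:loc}
Let $p\neq2$ and let $\D$ have finite measure. Suppose that $\Phi(\eps)\asymp\eps^{-\theta}$ and $\mathcal N(\eps)=O(\eps^{-\theta})$ as $\eps\to0$, for some $\theta>0$. Then $\limsup_{\eps\to0}\Phi(\eps)/\Psi(\eps)<1$.
\end{proposition}

\begin{example}[Fractional Brownian fields]
Take $m=0$ and L\'evy's fractional Brownian motion of index $H$ on $(0,1)^d$. Its canonical distance is $|x-y|^H$, and $\Phi(\eps)\asymp\eps^{-d/H}$ by \cite{LLS}. For $p\ne2$, its small ball exponent is therefore below $\Psi$ by a fixed proportion.
\end{example}

\begin{proof}(Proposition \ref{prop:w})
We drop $w$ from the notation. We reduce to finite dimension, then prove the two inequalities in turn.

\smallskip\noindent\underline{Reduction to finite dimension.}
Put $Y:=B^{-1}g$, in the sense that $\langle v,Y\rangle=\langle B^{-1}v,g\rangle$ for $v\in\ell^2$. Then $X/\sigma_w=\langle e,Y\rangle$, the covariance of $Y$ is $(I-A)^{-1}$, and
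\begin{align}\label{eq:R}
\Phi_p=-\log\P\big(R(Y)\le N/p\big),\qquad R(y):=\int\phi(\langle e,y\rangle)\,d\nu .
\end{align}
The claim thus only involves a field of unit vectors $e$ and a finite measure $\nu$ with $0<\|A\|<1$.

Let $P_r$ project on the first $r$ vectors of an orthonormal eigenbasis of $A$. Set $e_r:=P_re/|P_re|$ and $d\nu_r:=|P_re|^2d\nu$. Then $\int e_r\otimes e_r\,d\nu_r=P_rA$, so that $(e_r,\nu_r,P_rY)$ is a system of the same kind in $\R^r$. Dominated convergence gives $N_r\to N$, $\Psi_r\to\Psi$, $\Q_r\to\Q$ and $\E|R_r(P_rY)-R(Y)|\to0$. The distribution function of $R(Y)$ is positive and log-concave on $(0,+\infty)$, hence continuous there. So the probabilities in \eqref{eq:R} converge too, and we may work in $\R^r$.

Let $G$ be standard Gaussian in $\R^r$ and $Z_x:=\langle e(x),G\rangle$. For a function $f$ of one variable, define the random tensor
$$\Theta_j[f]:=\int f(Z_x)\,e(x)^{\otimes j}\,d\nu(x).$$
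Suppose that $f(\zeta)$ is orthogonal to all polynomials in $\zeta$ of degree less than $l$, and that $j+l\ge4$. Then \eqref{eq:mehler} gives
\begin{align}\label{eq:theta}
\E|\Theta_j[f]|^2=\iint\E[f(Z_x)f(Z_y)]\,\rho(x,y)^j\,d\nu d\nu\le\E[f(\zeta)^2]\,\Q .
\end{align}
We will also use that, since $A\preceq I$, every linear map $M$ from $\R^r$ to a Euclidean space satisfies
\begin{align}\label{eq:bessel}
\int|Me(x)|^2d\nu(x)\le|M|^2 .
\end{align}

\smallskip\noindent\underline{Upper bound in \eqref{eq:w}.}
The density of $Y$ with respect to the law of $G$ is $\exp(-\Psi+\frac12(\langle Ay,y\rangle-N))$. Set
$$V(y):=R(y)-\frac Np-\frac12\big(\langle Ay,y\rangle-N\big),\qquad\mathcal Z:=\E e^{-V(G)} .$$
Then $\E V(G)=0$ and $\P(R(Y)\le N/p)\le e^{-\Psi}\mathcal Z$. It suffices to show that $\log\mathcal Z\le C_p\Q$. If $p=2$, then $V=0$ and there is nothing to prove.

The function $W:=V+\frac12|\cdot|^2$ equals $R(y)+\frac12\langle(I-A)y,y\rangle$ up to a constant, so it is strongly convex. Let $T(y)=y+h(y)$ be the Brenier map from $\gamma$ to $e^{-V}\gamma/\mathcal Z$. Take logarithms in the identity of Section \ref{sub:tools}(iv) and use the convexity of $W$. Almost everywhere,
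\begin{align}\label{eq:MA}
\log\mathcal Z=-W(T(y))+\tfrac12|y|^2+\log\det DT\le-V(y)-\langle\nabla W(y),h(y)\rangle+\log\det DT ,
\end{align}
where $\nabla W(y)=(I-A)y+\int\phi'(\langle e,y\rangle)e\,d\nu$. To integrate the middle term by parts, introduce
\begin{align}
\chi(z):=e^{z^2/2}\int_z^{+\infty}\phi'(v)e^{-v^2/2}dv=\kappa_p^{-p}\int_0^{+\infty}(z^2+2u)^{p/2-1}e^{-u}du .
\end{align}
This function is positive, even and locally Lipschitz, and $z\chi-\chi'=\phi'$. Thus $\E[\phi'(Z_x)f]=\E[\chi(Z_x)\partial_{e(x)}f]$ for every Lipschitz $f$. In particular $\E\chi(\zeta)=1$. As $h$ is Lipschitz, we obtain
$$\E\langle\nabla W,h\rangle=\E\Tr(J\,Dh),\qquad J:=I-A+\Theta_2[\chi]=I+M,\qquad M:=\Theta_2[\chi-1].$$
The matrices $J$ and $DT$ are positive definite, so $\log\det(J\,DT)\le\Tr(J\,DT)-r$. Take expectations in \eqref{eq:MA}, and use $u-1-\log u\le(u-1)^2/u$ for $u>0$:
\begin{align}\label{eq:J}
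\log\mathcal Z\le\E\big[\Tr(J-I)-\log\det J\big]\le\E\Tr(MJ^{-1}M).
\end{align}
The function $\chi-1$ is even and centered, and $\chi'$ is odd. Since $DM=\Theta_3[\chi']$, equation \eqref{eq:theta} gives
\begin{align}\label{eq:M}
\E|M|^2\le\E[\chi(\zeta)^2]\,\Q,\qquad\E|DM|^2\le\E[\chi'(\zeta)^2]\,\Q .
\end{align}

Suppose that $p>2$. We have $\kappa_p^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$ and $\Gamma(u+\frac12)\le\sqrt u\,\Gamma(u)$. Hence
$$\chi\ge\chi(0)=\frac{\sqrt\pi\,\Gamma(p/2)}{2\Gamma((p+1)/2)}\ge p^{-1/2},$$
and $J\succeq p^{-1/2}I$. By Jensen's inequality, $\E\chi(\zeta)^2\le\E|\zeta|^{2p-2}/\kappa_p^{2p}$. The duplication formula for $\Gamma$ then gives
$$\E\chi(\zeta)^2\le\frac{\sqrt\pi\,\Gamma(p+1)}{(2p-1)\Gamma(\frac{p+1}2)^2}\le\frac{2^p\sqrt{(p+1)/2}}{2p-1}\le\frac{2^p}{\sqrt p}.$$
By \eqref{eq:J} and \eqref{eq:M}, $\log\mathcal Z\le2^p\Q$.

Suppose that $p<2$. Now $\chi$ tends to $0$ at infinity, but Jensen's inequality gives $1/\chi(z)\le z^2+2$. Set $J':=I-A+\Theta_2[1/\chi]$. Since $I=(I-A)+\int e\otimes e\,d\nu$, the Cauchy--Schwarz inequality gives $\langle u,v\rangle^2\le\langle Ju,u\rangle\langle J'v,v\rangle$. Taking $u=J^{-1}v$ shows that $J^{-1}\preceq J'$. Apply Lemma \ref{lem:taylor}(i) to the coordinates of $Me(x)$, and then \eqref{eq:bessel}:
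$$\E\Tr(MJ^{-1}M)\le\E|M|^2+\int\E\big[(Z_x^2+2)|Me(x)|^2\big]d\nu(x)\le5\E|M|^2+4\E|DM|^2 .$$
By \eqref{eq:M}, the right hand side is at most $C_p\Q$.

\smallskip\noindent\underline{Lower bound in \eqref{eq:w}.}
The law of $G$ has relative entropy $\Psi$ with respect to that of $Y$, and $\E R(G)=N/p$. Lemma \ref{lem:ent} therefore settles the case $p=2$. For $p\ne2$, we perturb $G$ so as to decrease both the entropy and the mean of $R$.

Take $\beta$ and $c_0$ from Lemma \ref{lem:beta}, and define
$$F(y):=\int\beta(\langle e,y\rangle)\,e\,d\nu,\qquad\tau:=\frac{c_0\Q}{2\Tr A^2}\le1,\qquad h(y):=\tau Ay-F(y).$$
The field $h$ is odd, $Dh$ is symmetric, $\|Dh\|\le2$, and $\E DF(G)=0$. The variable $\beta(\zeta)$ is orthogonal to polynomials of degree less than $3$, so $\beta^{(j)}(\zeta)$ is orthogonal to those of degree less than $3-j$. Since $D^jF(G)=\Theta_{j+1}[\beta^{(j)}]$, equation \eqref{eq:theta} gives $\E|D^jF|^2\le\Q$ for $j\ge1$. Moreover $\tau^2\Tr A^2\le\Q$. Using the Poincar\'e inequality for $j=0$, we get
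\begin{align}\label{eq:h}
\E|D^jh|^2\le2\Q\qquad\text{for all }j\ge0 .
\end{align}

Let $0<\eta\le1/4$. The map $y\mapsto y+\eta h(y)$ is a diffeomorphism; let $\pi$ be the law of $G+\eta h(G)$. By the change of variables formula, its relative entropy with respect to the law of $Y$ is
$$H=\Psi+\eta\,\E\langle(I-A)G,h\rangle+\frac{\eta^2}2\E\langle(I-A)h,h\rangle-\E\log\det(I+\eta Dh).$$
Integrate the second term by parts, and use $-\log(1+u)\le-u+u^2$ for $|u|\le1/2$. With \eqref{eq:h}, this gives
\begin{align}\label{eq:H}
H\le\Psi-\eta\,\E\Tr(A\,Dh)+3\eta^2\Q=\Psi-\frac{c_0}2\eta\Q+3\eta^2\Q .
\end{align}
Next, Lemma \ref{lem:beta} yields
$$\E\langle\nabla R,h\rangle=\tau\Tr A^2-\iint\rho(x,y)\,\E[\phi'(Z_x)\beta(Z_y)]\,d\nu d\nu\le-\frac{c_0}2\Q .$$
Apply Lemma \ref{lem:taylor}(ii) to $f=\eta\langle e(x),h\rangle$ and integrate in $x$. By \eqref{eq:bessel} and \eqref{eq:h},
\begin{align}\label{eq:energy}
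\int R\,d\pi\le\frac Np-\frac{c_0}2\eta\Q+2\lceil p\rceil C(p)\eta^2\Q .
\end{align}
Choose $\eta=\eta(p)$ so small that \eqref{eq:H} and \eqref{eq:energy} give $H\le\Psi-c_0\eta\Q/4$ and $\int R\,d\pi\le N/p$. Lemma \ref{lem:ent} concludes, with $c_p=c_0\eta/4$.
\end{proof}

\begin{proof}(Proposition \ref{prop:main})
Take $w=w_\eps$. By \eqref{eq:bal}, $\int|X/\sigma_w|^pd\nu=s\|X\|_p^p$ and $\kappa_p^pN=s\eps^p$. Hence $\Phi_p[w]=\Phi(\eps)$, and (i) is \eqref{eq:w}. As $\eps\to0$ we have $\Phi\to+\infty$, so $\Psi\to+\infty$ by (i). Dividing (i) by $\Psi$ gives (ii).

We turn to (iii). Let $p\ge2$. The event $\|X\|_p\le\eps/\kappa_p$ reads $\int|X/\sigma_w|^pd\nu\le N$. By Jensen's inequality it implies $\int|X/\sigma_w|^2d\nu\le N$. Thus $\Phi(\eps/\kappa_p)\ge\Phi_2[w]\ge\Psi(\eps)$.

Let $p<2$ and $f(g):=\|\langle e,g\rangle\|_{L^p(\nu)}$. By H\"older's inequality and \eqref{eq:A}, $f$ is $N^{1/p-1/2}$-Lipschitz along $\ell^2$. By Minkowski's inequality, $\E f\ge\sqrt{2/\pi}\,N^{1/p}$. Since $B^{-2}\succeq I$ and $\kappa_p\le1$, Anderson's inequality and Gaussian concentration give
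$$\P(\|X\|_p\le\eps/2)\le\P\big(f\le\tfrac12N^{1/p}\big)\le e^{-N/25}.$$
So $\Q\le N\le25\Phi(\eps/2)$, and it remains to use (i).
\end{proof}

\begin{proof}(Proposition \ref{prop:loc})
By Proposition \ref{prop:main}(i) and (iii), $\Psi(\eps)\asymp\eps^{-\theta}$. Equation \eqref{eq:slope} with a large fixed $L$ then gives $N(\eps)\ge c\eps^{-\theta}$.

Let $w=w_\eps$, let $|S|$ be the measure of $S$, and define $\delta$ by $2\kappa_p^p|S|\delta^p=\eps^p$. By \eqref{eq:bal}, the set $S':=\{\sigma_w\ge\delta\}$ has $\nu(S')\ge N/2$. If $x,y\in S'$ and $|a(x)-a(y)|\le\delta$, then
$$\delta^2|e(x)-e(y)|^2\le\sigma_w(x)\sigma_w(y)|e(x)-e(y)|^2\le|Ba(x)-Ba(y)|^2\le\delta^2,$$
so that $\rho(x,y)\ge1/2$. Split $S'$ into $\mathcal N(\delta)$ sets $S_i$ of diameter at most $\delta$. The Cauchy--Schwarz inequality gives
$$\Q\ge\frac1{16}\sum_i\nu(S_i)^2\ge\frac{N^2}{64\,\mathcal N(\delta)}\ge c\eps^{-\theta}.$$
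Proposition \ref{prop:main}(i) concludes.
\end{proof}

\section{Small balls for Gaussian fields: the stationary case}\label{sec:stat}
Let $U$ be a centered stationary Gaussian field on $\mathbb T^d=\R^d/\mathbb Z^d$, with covariance
$$k(x,y)=\sum_{j\ge1}\lambda_je^{2i\pi\xi_j\cdot(x-y)},\qquad\lambda_1\ge\lambda_2\ge\dots>0,$$
where the frequencies $\xi_j\in\mathbb Z^d$ are distinct. Set $\Phi_p(\eps):=-\log\P(\|U\|_{L^p(\mathbb T^d)}\le\eps)$ for $1\le p\le+\infty$. The Sobolev norms $\|(1-\Delta)^{m/2}U\|_p$ are covered by applying the results to the stationary field $(1-\Delta)^{m/2}U$. Throughout this section we assume that
\begin{align}\label{eq:RV}
(\lambda_j)\text{ is comparable to a regularly varying sequence of index }-b<-1 .
\end{align}
The frequencies are arbitrary. Their normalized \emph{additive energy} is
$$\delta_n:=n^{-3}\,\#\big\{j_1,j_2,j_3,j_4\le n:\ \xi_{j_1}+\xi_{j_2}=\xi_{j_3}+\xi_{j_4}\big\}\le1,\qquad\bar\delta_n:=\sup_{l\ge n}\delta_l .$$
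For small $\eps$, define $w>0$ and the integer $n(\eps)$ by
\begin{align}\label{eq:n}
\sum_j\frac{\lambda_j}{1+w\lambda_j}=\eps^2,\qquad n(\eps):=\#\{j:w\lambda_j\ge1\}.
\end{align}

\begin{proposition}[Small balls and additive energy]\label{prop:stat}
Let $p\in[1,+\infty)\setminus\{2\}$. For small $\eps$ and $n=n(\eps)$, we have $\Phi_2(\eps)\asymp n$ and
\begin{align}\label{eq:stat}
c\,n\delta_n-C\log n\le\Phi_2(\eps)-\Phi_p(\kappa_p\eps)\le C\,n\bar\delta_n+C\log n .
\end{align}
Moreover, the following statements are equivalent.
\begin{enumerate}[label=(\roman*),wide]
\item (One exponent) $\Phi_p(\kappa_p\eps)\sim\Phi_2(\eps)$ as $\eps\to0$, for some $p\in[1,+\infty)\setminus\{2\}$.
\item (All exponents) $\Phi_p(\kappa_p\eps)\sim\Phi_2(\eps)$ as $\eps\to0$, for all $p\in[1,+\infty)$.
\item (Additive energy) $\delta_n\to0$.
\end{enumerate}
\end{proposition}

Recall that $\Phi_2$ depends only on the eigenvalues. For given eigenvalues, the arrangements of small additive energy are thus exactly those which asymptotically maximize $\Phi_p$.

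The same quantity controls the uniform norm. Let $M_n$ be the number of lattice points in the smallest cube $[-L,L]^d$ that contains $\xi_1,\dots,\xi_n$.

\begin{proposition}[Uniform norm]\label{prop:unif}
There are constants $c,C>0$ such that the following holds for all large $n$.
\begin{enumerate}[label=(\roman*),wide]
\item $\Phi_\infty\big(c\sqrt{n\lambda_n\log(e/\bar\delta_n)}\big)\ge cn$.
\item If $\sup_lM_{2l}/M_l<+\infty$, then $\Phi_\infty\big(C\sqrt{n\lambda_n\log(eM_n/n)}\big)\le Cn$.
\end{enumerate}
The two radii are comparable whenever $\bar\delta_n=O((n/M_n)^\theta)$ for some $\theta>0$.
\end{proposition}

Point (ii) is a standard use of \v Sid\'ak's inequality. It is included to show that (i) can be sharp.

\begin{example}[Four fields with the same eigenvalues]
Let $b>1$, let $(g_j),(g_j')$ be independent standard Gaussian variables, and set
$$U(x)=\sum_{j\ge1}j^{-b/2}\big(g_j\cos(2\pi k_j\cdot x)+g_j'\sin(2\pi k_j\cdot x)\big).$$
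The four choices below give the same function $\Phi_2(\eps)\asymp\eps^{-2/(b-1)}$. Write $\ell:=\log(1/\eps)$ and $\Delta(\eps):=\Phi_2(\eps)-\Phi_p(\kappa_p\eps)$, where $p\neq2$ is finite.
\begin{enumerate}[label=(\alph*),wide]
\item If $k_j=j$, which is a field of Mat\'ern type, then $\delta_n\asymp1$ and $M_n\asymp n$. Hence
$$\Delta\asymp\Phi_2,\qquad\Phi_\infty(\eps)\asymp\eps^{-2/(b-1)}.$$
\item If $k_j$ is the $j$-th prime, then $M_n\asymp n\log n$ and $\delta_n\asymp1/\log n$. The upper bound on $\delta_n$ is Schnirelmann's sieve estimate (\cite{Na}, Chapter 7), and the lower bound follows from the Cauchy--Schwarz inequality. Hence
$$\Delta\asymp\Phi_2/\ell,\qquad\Phi_\infty(\eps)\asymp(\eps^{-2}\log\ell)^{1/(b-1)}.$$
\item If $k_j=j^2$, then $M_n\asymp n^2$. The classical mean square bound for the number of representations as a sum of two squares gives $\delta_n=O(\log n/n)$. Hence
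$$\Delta=O(\ell),\qquad\Phi_\infty(\eps)\asymp(\eps^{-2}\ell)^{1/(b-1)}.$$
Here the eigenvalues determine the $L^p$ small ball probability up to a power of $\eps$.
\item If $d=2$ and $k_j=(j,j^2)$, then $U$ is the real part of a random solution of the free Schr\"odinger equation, viewed in space and time. We have $\delta_n=O(1/n)$ and $M_n\asymp n^4$, so the conclusions of (c) hold again.
\end{enumerate}
\end{example}

\begin{proof}(Proposition \ref{prop:stat})
We apply Proposition \ref{prop:w} on $S=\mathbb T^d$, with the constant weight $w$ from \eqref{eq:n}. Put $u_j:=w\lambda_j/(1+w\lambda_j)$. Then $\sigma_w\equiv\eps$, $N=\sum u_j$ and $d\nu=N\,dx$. Therefore $\Phi_p[w]=\Phi_p(\kappa_p\eps)$ for every finite $p$, and
$$\Q=N^{-2}\Big\|\sum_ju_je^{2i\pi\xi_j\cdot x}\Big\|_4^4=N^{-2}\sum_{\xi_{j_1}+\xi_{j_2}=\xi_{j_3}+\xi_{j_4}}u_{j_1}u_{j_2}u_{j_3}u_{j_4}.$$
Fix $b'\in(1,b)$. By \eqref{eq:RV} and Potter's bounds, we have $1\le w\lambda_j\le C(n/j)^{b+1}$ for $j\le n$, and $w\lambda_j\le C(n/j)^{b'}$ for $j>n$. It follows that
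\begin{align}\label{eq:orders}
N\asymp n,\qquad\Psi\asymp n,\qquad\eps^2=N/w\asymp n\lambda_n .
\end{align}
Since $u_j\ge1/2$ for $j\le n$, we have $\Q\ge cn\delta_n$. In the other direction, $u_j\le C\sum_{l\ge0}2^{-l}\mathbf 1_{\{j\le2^ln\}}$. The $L^4$ norm above is nondecreasing in each nonnegative coefficient, so the triangle inequality gives
\begin{align}\label{eq:Qup}
\Q\le Cn^{-2}\Big(\sum_{l\ge0}2^{-l}(2^ln)^{3/4}\bar\delta_n^{1/4}\Big)^4\le Cn\bar\delta_n .
\end{align}
Equation \eqref{eq:w} with exponent $2$ gives $\Phi_2(\eps)=\Psi+O(\log n)$. With exponent $p$, it then gives \eqref{eq:stat}.

The implication (iii)$\implies$(ii) follows from \eqref{eq:stat}, and (ii)$\implies$(i) is obvious. Assume (i). By \eqref{eq:stat}, $\delta_{n(\eps)}\to0$. Given a large integer $l$, the choice $w=1/\lambda_l$ gives $l\le n(\eps)\le Cl$, by \eqref{eq:RV}. Hence $\delta_l\le C^3\delta_{n(\eps)}$, which proves (iii).
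\end{proof}

\begin{proof}(Proposition \ref{prop:unif})
\underline{(i):} take $w=1/\lambda_n$. By \eqref{eq:orders} and \eqref{eq:Qup}, we have $\sigma_w^2\asymp n\lambda_n$, $\Psi\ge c'n$ and $\Q\le C'n\bar\delta_n$, for some constants $c',C'$. Apply \eqref{eq:sup} with
$$p:=\max\Big(2,\ \log_2\frac{c'}{2C'\bar\delta_n}\Big).$$
Since $C_2=0$ and $C_p=2^p$ for $p>2$, we obtain $\Phi_\infty(\kappa_p\sigma_w)\ge c'n/2$. Finally, $\kappa_p\ge c\sqrt{\log(e/\bar\delta_n)}$.

\underline{(ii):} let $U'$ be the stationary field with spectrum $\min(\lambda_j,\lambda_n)$. Comparing Gaussian densities in the finitely many modified coordinates gives, for all $t>0$,
$$\P(\|U\|_\infty\le t)\ge\prod_{j\le n}(\lambda_n/\lambda_j)^{1/2}\,\P(\|U'\|_\infty\le t)\ge e^{-Cn}\,\P(\|U'\|_\infty\le t).$$
Let $U_0$ be the real part of the portion of the Fourier series of $U'$ with $j\le n$. For $l\ge1$, define $U_l$ likewise with $2^{l-1}n<j\le2^ln$. By \eqref{eq:RV}, there is $\eta>0$ such that $\E U_l(x)^2\le C16^{-\eta l}n\lambda_n$. By Bernstein's inequality, $\|U_l\|_\infty$ is at most twice the maximum of $|U_l|$ over a grid with at most $CM_{2^ln}\le C^{l+1}M_n$ points.

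Put $D:=\log(eM_n/n)$. For every $l$, require that $|U_l|\le L2^{-\eta l}\sqrt{n\lambda_nD}$ on the $l$-th grid. On this event, $\|U'\|_\infty\le CL\sqrt{n\lambda_nD}$. For a large enough constant $L$, \v Sid\'ak's inequality bounds minus the logarithm of its probability by
$$\sum_{l\ge0}C^{l+1}M_n\exp(-cL^2D\,4^{\eta l})\le CM_ne^{-D}\le Cn .$$
This proves (ii).
\end{proof}

\section{Concluding remarks and perspectives}\label{sec:ccl}
For $1\le p<+\infty$, the question raised in \cite{H} has the following answer. The spectrum of one weighted covariance operator always gives the order of the small ball exponent, up to a dilation of the radius. For $p\neq2$, the formula $\Psi$ gives the exact asymptotics precisely when $\Q=o(\Psi)$, and $\Q$ is the size of its error up to a logarithm. The eigenvalues cannot suffice in general, since stationary fields with the same eigenvalues may have inequivalent exponents.

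Two problems are left open. First, when $\Q\asymp\Psi$ we show that the spectral formula is off by a fixed proportion, but we do not compute the true constant. It would be interesting to know whether integrals of products of $\rho$ over larger graphs determine it. Second, our results for $p=+\infty$ are sharp only for some classes of fields. For the Brownian sheet, one still needs the finer analysis of \cite{BNU}. A two-sided estimate in the uniform norm for every stationary field, in terms of its spectral measure, would be a natural next step.

\section{Appendix: proofs of the lemmas}\label{sec:app}
\begin{proof}(Lemma \ref{lem:w})
Let $\mathcal B$ be the set of symmetric, positive, boundedly invertible operators $B$ on $\ell^2$ such that $B-I$ is Hilbert--Schmidt. It is convex and open for the Hilbert--Schmidt distance. Define on $\mathcal B$
$$\mathcal H(B):=\Tr\big(\tfrac12(B^2-I)-\log B\big),\qquad\mathcal E(B):=\kappa_p^p\int|Ba|^pdx .$$
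Both functions are convex and continuously differentiable, and $\mathcal H$ is strictly convex. On a sublevel set of $\mathcal H$, both $|B-I|$ and $\|B^{-1}\|$ are bounded. These sets are therefore weakly compact.

Take $B$ equal to $\delta I$ on the first $r$ coordinates and to $I$ on the others. Letting $\delta\to0$ and $r\to+\infty$ shows that $\inf\mathcal E=0$. So $\mathcal H$ has a unique minimizer $B$ on $\{\mathcal E\le\eps^p\}$, and Slater's condition holds. Hence $B$ minimizes $\mathcal H+t\mathcal E$ on $\mathcal B$ for some multiplier $t\ge0$. If $t=0$ then $B=I$, which is not admissible because $\eps<\eps_0$. Thus $t>0$ and $\mathcal E(B)=\eps^p$.

Put $s:=tp\kappa_p^p$ and $w:=s|Ba|^{p-2}$, which is a weight. The first order condition reads
$$B-B^{-1}+\tfrac12(BT_w+T_wB)=0,$$
that is, $BC+CB=0$ with $C:=I+T_w-B^{-2}$. In an eigenbasis of $B$, this forces $C=0$. So $B=(I+T_w)^{-1/2}$, and \eqref{eq:bal} holds.

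Conversely, let $w$ satisfy \eqref{eq:bal}. Then $(I+T_w)^{-1/2}$ satisfies the constraint with equality, as well as the first order condition. By convexity it is the minimizer $B$. This determines $\sigma_w$, and the identity $T_w=B^{-2}-I$ determines $s$.

Finally, $\mathcal H(B)=\Psi(\eps)$ and $t\eps^p=N(\eps)/p$. Comparing the values of $\mathcal H+t\mathcal E$ at the minimizers for $\eps$ and for $L\eps$ gives \eqref{eq:slope}.
\end{proof}

\begin{proof}(Lemma \ref{lem:taylor})
\underline{(i):} Gaussian integration by parts gives
$$\E[Z^2f^2]=\E f^2+2\E[Zf\partial_ef]\le\E f^2+\tfrac12\E[Z^2f^2]+2\E(\partial_ef)^2 .$$

\underline{(ii):} set $\Lambda(z,u):=\phi(z+u)-\phi(z)-\phi'(z)u$. Recall that $\E f^2\le\E|\nabla f|^2$.

If $p\ge2$, then $\Lambda(z,u)\le C(|z|^{p-2}u^2+|u|^p)$. The Maurey--Pisier inequality and $|\nabla f|\le1/2$ give $\E|f|^p\le C\E|\nabla f|^2$. Applying (i) to $Z^{l-1}f$ and arguing by induction on $l$ gives
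$$\E[Z^{2l}f^2]\le C(l)\sum_{j=0}^l\E(\partial_e^jf)^2 .$$
With $l=\lceil p\rceil$, this bounds $\E[|Z|^{p-2}f^2]$ as required.

If $p<2$, condition on the component of $G$ orthogonal to $e$, so that $f$ becomes a function of $z$ alone. The Sobolev inequality on $[-1,1]$ gives
\begin{align}\label{eq:sob}
\sup_{|z|\le1}f(z)^2\le C\,\E\big[f(\zeta)^2+f'(\zeta)^2\big].
\end{align}
For $1<p<2$, we have $\Lambda(z,u)\le C|z|^{p-2}u^2$. The factor $|z|^{p-2}$ is integrable on $[-1,1]$ and at most $1$ elsewhere, so \eqref{eq:sob} gives the claim.

For $p=1$, we have $\Lambda(z,u)\le C|u|\mathbf 1_{\{|z|\le|u|\}}$. As $f$ is $\frac12$-Lipschitz, $|z|\le|f(z)|$ implies $|z|\le|f(z)|\le2|f(0)|$. Hence $\E\Lambda(\zeta,f(\zeta))\le Cf(0)^2$, and we use \eqref{eq:sob} again.
\end{proof}

\begin{proof}(Lemma \ref{lem:beta})
For $\theta\in(0,1]$, set
$$\beta(z):=\tfrac12\operatorname{sign}(2-p)\big(\sin(\theta z)-\theta e^{-\theta^2/2}z\big).$$
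This function is odd, $\E\beta'(\zeta)=0$, and $|\beta^{(j)}|\le1$ for $j\ge1$. For $j\ge1$,
$$\E[\beta H_{2j+1}(\zeta)]=\tfrac12\operatorname{sign}(2-p)(-1)^j\theta^{2j+1}e^{-\theta^2/2}.$$
Since $\E\phi(\sqrt v\zeta)=v^{p/2}/p$, the heat equation gives
$$\E[\phi'H_{2j+1}(\zeta)]=\E[\phi H_{2j+2}(\zeta)]=2^{j+1}\frac{d^{j+1}}{dv^{j+1}}\frac{v^{p/2}}p\Big|_{v=1}=\prod_{l=1}^j(p-2l).$$
By \eqref{eq:mehler},
$$\rho\,\E[\phi'(Z)\beta(Z')]=\frac{|2-p|}2\,\theta^3e^{-\theta^2/2}\rho^4\bigg(\frac16+\sum_{j\ge2}\frac{(\theta\rho)^{2j-2}}{(2j+1)!}\prod_{l=2}^j(2l-p)\bigg).$$
The last sum is an entire function of $\theta\rho$ which vanishes at $0$. For $\theta=\theta(p)$ small enough, the bracket is at least $1/12$ for all $|\rho|\le1$.
\end{proof}

\begin{proof}(Lemma \ref{lem:ent})
The function $\varphi(v):=-\log\P(R(Y)\le v)$ is finite and nonincreasing on $(0,+\infty)$. It is convex, because $R$ is convex and the law of $Y$ is log-concave. By Jensen's inequality, $\varphi(u)\le\int\varphi(R)\,d\pi$.

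The variable $\varphi(R(Y))$ is standard exponential. For $0<\vartheta<1$, the variational formula for relative entropy thus gives
$$\vartheta\varphi(u)\le H+\log\E e^{\vartheta\varphi(R(Y))}=H-\log(1-\vartheta).$$
Take $\vartheta=(1+H)/(2+H)$, and use $H+\log(2+H)\le2(1+H)$.
\end{proof}

\end{document}
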